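# Stable matching with arbitrary preferences: a mean-field law and a square-root bound on the core

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-sided markets in which different pairs of agents are independent, while preferences, capacities and connectivity are otherwise arbitrary. We prove that each agent's outcome, in every stable matching, is bracketed by two solutions of deterministic mean-field equations whose populations differ by a small factor. For any preference profile on a random consideration graph with $n$ agents per side, this holds up to average degree $d=o(n/\log n)$. We also prove that, under random participation, a given agent has several stable partners with probability $O(d/\sqrt n)$, whatever the preferences. The threshold $\sqrt n$ is optimal up to logarithmic factors. Finally, we derive an exact form of the competition principle proposed by Kanoria, Min and Qian, and prove their predicted threshold $\log^2(n/k)$.

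## 1. Introduction

Two questions drive the theory of large matching markets. What does a stable matching look like? And why is it nearly unique in practice [21]?

**Uniform preferences.** Balanced complete markets have many stable matchings, with very different outcomes [14, 18]. Ashlagi, Kanoria and Leshno [5] showed that any imbalance collapses this set (the *core*), and suggested that small cores are typical of matching markets in general.

Kanoria, Min and Qian [13] studied average degree $d$ and small imbalance $k$. They found weak competition for $d=o(\log^2n)$ and strong competition for $d=\omega(\log^2 n)$. They predicted a sharp threshold at $\log^2(n/k)$ and geometrically distributed ranks. They also proposed a general principle: competition is weak exactly when the number of unmatched short-side agents is at least of the order of the imbalance. They treated correlated preferences, heterogeneous degrees and capacities only numerically. Potukuchi and Singh [19] found the sharp threshold for the whole short side to be matched, and a lower bound on the long side's rank.

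**Other preferences.** The best results I know each need special structure.

- Small cores are known for short lists drawn by popularity [12, 15], for certain strongly correlated preferences [10], and generically for a fixed number of large schools [6]. Lee [16] shows that utilities nearly agree across stable matchings in a cardinal model. Localized preferences can give large cores [20].
- Limit laws are known for bounded lists in specific models [3], and when outside options leave a constant fraction of agents unmatched [17].
- For nearly balanced logit markets with bounded scores, Ashlagi, Braverman and Zhao [4] determine outcomes up to one unknown scalar. They expect the findings of [5] to extend to logit markets.
- Arnosti [2] proposed a Poisson mean-field model for general preferences and capacities. He proved that it has a unique solution, and supported its accuracy for finite markets by simulation.

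**This paper.** Theorem 1 justifies Poisson mean-field equations for finite markets, agent by agent, with explicit errors. Theorems 3 and 4 determine how connected a market can be before some preference profile gives a large core. Theorems 1 and 3 need no symmetry, no bounded ratios between preference weights, and no supply of unmatched agents.

## 2. Model and results

There is a set $M$ of men $i$ and a set $W$ of women $j$, with $N\ge2$ agents in all. Agent $v$ has capacity $c_v\ge1$ and is present with probability $q_v\in(0,1]$. The pair $ij$ is an *edge* with probability $p_{ij}$. An edge carries two real costs: $x_{vw}$ is the cost to $v$ of partner $w$, and lower is better. Put
$$\lambda_{vw}(I\times I')=\mathbb P(vw\text{ is an edge},\ x_{vw}\in I,\ x_{wv}\in I').$$
All presence indicators and all pairs are independent. The measures $\lambda_{ij}$ are arbitrary, except that their marginals have no atoms.

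This includes every fixed preference profile on a random graph: let each cost be the rank plus a uniform variable on $(0,1)$. After conditioning on types, it also includes every random utility model with independent pair shocks.

A *matching* $\mu$ is a set of edges between present agents, such that the set $\mu(v)$ of edges at $v$ has size at most $c_v$. The *cutoff* $T_v(\mu)$ is the cost of $v$'s worst partner if $v$ is full, and $\infty$ otherwise. The matching is *stable* if no edge $ij\notin\mu$ between present agents has $x_{ij}<T_i$ and $x_{ji}<T_j$.

Let $\underline T_v$ and $\overline T_v$ be the least and greatest cutoffs of $v$ over all stable matchings. An edge is *stable* if it lies in some stable matching. An agent is *ambiguous* if its set of partners is not the same in all stable matchings. Probabilities concerning named agents are conditional on their presence.

### The mean-field law

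Let $\psi_v(h)=\mathbb P(\mathrm{Poisson}(h)<c_v)$. Given weights $m_v>0$, the *mean-field equations* for measures $H_v$ and functions $F_v$ are
$$H_v(I)=\sum_w m_w\int_{I\times\mathbb R}F_w(y)\,\lambda_{vw}(dx,dy),\qquad F_v(x)=\psi_v(H_v(x)),\tag{1}$$
where $H_v(x)=H_v((-\infty,x))$. Thus $H_v$ is the intensity of partners willing to take $v$, and $F_v(x)$ predicts $\mathbb P(T_v\ge x)$. These are the analogue of Arnosti's equations for independent pairs. They have a unique solution (Lemma 9).

Write $(H^s,F^s)$ for the solution with the *tilted* weights $m_i=e^sq_i$ and $m_j=e^{-s}q_j$. Put $L_v=80(c_v+\log N)$. An edge is *$s$-live* if $H_i^s(x_{ij})\le L_i$ and $H^s_j(x_{ji})\le L_j$. Define
$$\delta(s)=\max_{i,j}\mathbb P(ij\text{ is an $s$-live edge})\ \le\ \max_{i,j}p_{ij}.$$
Call $\varepsilon\in(0,1]$ *admissible* if
$$\varepsilon^2\ge10^5\max\{\delta(\varepsilon),\delta(-\varepsilon),1/N\}\log N .$$
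If $\max p_{ij}=o(1/\log N)$, some $\varepsilon=o(1)$ is admissible for all preferences and capacities. Complete markets can also qualify (Corollary 5).

**Theorem 1.** *Let $\varepsilon$ be admissible. The following statements hold, as do their mirror images, obtained by exchanging the two sides and exchanging $F^{\varepsilon}$ with $F^{-\varepsilon}$.*

*(a) For every man $i$ and every $x\in(-\infty,\infty]$,*
$$e^{-\varepsilon}F_i^{-\varepsilon}(x)-N^{-3}\le\mathbb P(\underline T_i\ge x)\le\mathbb P(\overline T_i\ge x)\le e^{\varepsilon}F_i^{\varepsilon}(x)+N^{-3}.$$

*(b) Let $A$ be a set of at most $\log N$ agents, with thresholds $z_v\in(-\infty,\infty]$. The probability that $\overline T_i\ge z_i$ for all men in $A$ and $\underline T_j<z_j$ for all women in $A$ is at most*
$$\prod_{i\in A\cap M}e^\varepsilon F^\varepsilon_i(z_i)\prod_{j\in A\cap W}\bigl(1-e^{-\varepsilon}F^\varepsilon_j(z_j)\bigr)+N^{-3}.$$

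*(c) Let $\theta_v=\varepsilon+\sup_x|F_v^\varepsilon(x)-F_v^{-\varepsilon}(x)|$. Then $\mathbb P(v\text{ is ambiguous})\le Cc_v\theta_v^{1/3}$, where $C$ is an absolute constant.*

Part (c) says that, for bounded capacities, a core can be large only where a small change in population has a large effect. The tilt cannot be removed, since in the balanced complete uniform market the extreme stable matchings have very different laws [18]. It is, however, usually harmless.

**Corollary 2.** *(a) Let $\mathbb P_t$ refer to the market with participation probabilities $e^tq_i$ and $e^{-t}q_j$. Let $t$ range over an interval of length at most $1$ on which these are at most $1$ and $\varepsilon$ is admissible. For every $v$, every $x$ and any choice of stable matching,*
$$\int|\mathbb P_t(T_v\ge x)-F_v^t(x)|\,dt=O(\varepsilon).$$

*(b) With unit capacities and admissible $\varepsilon$,*
$$\sum_vq_v\,|\mathbb P(v\text{ is unmatched})-F_v^0(\infty)|=O(\varepsilon N).$$

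### The core under arbitrary preferences

**Theorem 3.** *Suppose $q_i<1$ for every man. Let $X_j$ count the stable edges at woman $j$ that are not in the woman-optimal stable matching. For all preferences and capacities,*
$$\mathbb EX_j\le2\Bigl(\sum_ip_{ij}^2\frac{q_i}{1-q_i}\Bigr)^{1/2}.$$

Every ambiguous agent is an endpoint of such an edge. Suppose there are $n$ agents per side, $p_{ij}\le d/n$, and each man is absent with probability at least $\gamma$. Then the expected fraction of ambiguous agents is at most $2d/\sqrt{\gamma n}$.

**Theorem 4.** *Let $\sqrt n\log^3n\le d\le n$. There are fixed preference profiles on $n$ men and $(1+o(1))n$ women such that, with $c_v=1$, $q_v=1/2$ and $p_{ij}=d/n$, a fraction $1-o(1)$ of the present agents is ambiguous with high probability.*

### Competition

Fix $K$. Call a market *regular with parameter $p$* if capacities are $1$, everyone is present, costs are nonnegative, and each $\lambda_{ij}$ has a density that is

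- at least $p/K$ on $[0,1]^2$, and
- at most $Kp\,e^{-(x+y)/K}$ everywhere.

The logit model of [4] is regular with $p=1$. So is the correlated logistic model simulated in [13], placed on an Erdős–Rényi graph with edge probability $p$: condition on the qualities and apply the logistic distribution function to the costs.

**Corollary 5.** *Consider regular markets with $n$ women and $n-k$ men, where $0\le k\le n/2$ and $pn\to\infty$. Suppose $U:=\sum_jF_j^0(\infty)\gg\sqrt{n\log^3n}$, which holds in particular if $k\gg\sqrt{n\log^3n}$. Then, uniformly in $v$ and $x$ and for any choice of stable matching,*
$$\mathbb P(T_v\ge x)=F_v^0(x)+o(1),\qquad \mathbb P(v\text{ is ambiguous})=o(1).$$

**Proposition 6.** *Take unit capacities. Let $F$ and $F'$ solve (1) with weights $m$ and $m'$, where $m'_i\ge m_i$ for men and $m'_j\le m_j$ for women. Put $u_v=F_v(\infty)$, $u'_v=F'_v(\infty)$ and $\Delta_v=\sup_x|\log(F_v'(x)/F_v(x))|$. Then*
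$$\sum_vm_v\min(u_v,u_v')(e^{\Delta_v}-1)=\sum_vm_v|u_v'-u_v|=\sum_v|m_v'-m_v|(1-u'_v).\tag{2}$$

This is an exact form of the principle of [13]. Start from a balanced market and add men. The right side of (2) is the effective imbalance $\kappa$: the mass of added men who are matched. Let $U_0$ and $U_1$ be the masses of unmatched women before and after. Then $U_1\le U_0\le U_1+\kappa$, and the mean of $e^{\Delta_v}-1$ under the weights $m_v\min(u_v,u'_v)$ is exactly $\kappa/(U_0+U_1)$. So, for arbitrary preferences, this mean effect is small if and only if $U_1\gg\kappa$.

The weights matter, since isolated agents inflate $U_1$ without affecting anyone. But suppose all densities lie between $p/K$ and $Kp$ on $[0,1]^2$ and vanish elsewhere. Then (1) shows that the $\Delta_v$ on each side agree within a factor $K^2$. In that case $\max_v\Delta_v\to0$ if and only if $\kappa/U_1\to0$.

Our last result covers every sublinear imbalance in the uniform model. An agent's *rank* is one plus the number of its edges that cost less than its cutoff.

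**Theorem 7.** *Take $n$ women and $n-k$ men, all present, with unit capacities, edge probability $d/n$ and independent uniform preferences. Suppose $1\le k=o(n)$, $d\to\infty$ and $d=o(n)$. Put $b_*=\min\{\sqrt d,\log(n/k)\}$. For any choice of stable matching, a given man's rank divided by $b_*$, and a given woman's rank divided by $d/b_*$, each converge in law to $\mathrm{Exp}(1)$.*

The ratio of the two scales is $\max\{1,d/\log^2(n/k)\}$, which gives the predicted threshold.

**Scope.** We use independent edges, whereas the formal model of [13] fixes the length of men's lists. Theorem 7 locates the threshold to first order; it does not address the finer window in their Conjecture 1. Corollary 5 does not reach bounded imbalance in complete markets.

## 3. Three lemmas

For a vector $t$ with entries in $[-\infty,\infty]$, let $G[t]$ be the set of edges $ij$ between present agents with $x_{ij}\le t_i$ and $x_{ji}\le t_j$. Let $\Phi_v(t)$ be the $c_v$-th smallest cost $x_{vw}$ among edges with $x_{wv}\le t_w$, or $\infty$ if there are fewer than $c_v$ such edges. Absent agents are given $\Phi_v=T_v=-\infty$.

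Parts (a) and (c) below are classical, and the fixed-point approach is from [1, 9].

**Lemma 8.**

*(a) The stable matchings are the sets $G[t]$ with $t=\Phi(t)$, and $t$ is then the cutoff vector. One stable matching, the woman-optimal one, has cutoffs $\overline T_i$ and $\underline T_j$ for all $i,j$. Adding a man does not increase any $\underline T_j$.*

*(b) Suppose that in $\nu=G[t]$ every woman has at most $c_j$ edges, and every present man with $t_i<\infty$ has at least $c_i$ edges. Then every stable edge $ij$ with $t_j=-\infty$ satisfies $x_{ij}\le t_i$.*

*(c) Each agent has the same number of partners in all stable matchings. If $v$ is ambiguous, then $\underline T_v<\overline T_v<\infty$.*

*Proof.* (a) Stability says that each agent is matched to the best $c_v$ of the neighbours willing to take it, or to all of them if there are fewer. This is the fixed-point equation. Order vectors by increasing men's coordinates and decreasing women's coordinates. The map $\Phi$ is monotone, and it increases when a man is added. Apply Tarski's theorem and take the greatest fixed point.

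(b) Let $\mu$ be stable, with cutoffs $T$. Put $s_i=\min(t_i,T_i)$, $s_j=\max(t_j,T_j)$ and $\sigma=G[s]$.

For a man with $T_i\le t_i$, we have $\sigma(i)\supseteq\mu(i)$. Otherwise $t_i<\infty$ and $\sigma(i)\supseteq\nu(i)$. In both cases $|\sigma(i)|\ge|\mu(i)|$.

For a woman with $T_j\ge t_j$, we have $\sigma(j)\subseteq\mu(j)$. Otherwise she is full in $\mu$ and $\sigma(j)\subseteq\nu(j)$. In both cases $|\sigma(j)|\le|\mu(j)|$.

Summing over each side forces equality everywhere. If $t_j=-\infty$, then $\sigma(j)=\mu(j)$, which proves the claim.

(c) Take $t$ in the proof of (b) to be the cutoffs of a second stable matching. Then $\sigma$ is symmetric in the two matchings, so their degrees agree. In particular, an agent who is not full in one stable matching has cutoff $\infty$ in all. If all cutoffs of $v$ agree, then by (a) its partner sets in any stable matching and in the woman-optimal one are nested. They are therefore equal. ∎

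**Lemma 9.** *Equations (1) have a unique solution. Raising men's weights or lowering women's weights increases every $F_i$ and every measure $H_j$, and decreases every $F_j$ and every measure $H_i$. With $\Psi_v(h)=\int_0^h\psi_v$,*
$$\sum_im_i\Psi_i(H_i(\infty))=\sum_jm_j\Psi_j(H_j(\infty)).\tag{3}$$

*Proof.* The strategy is that of [2]. The map on $F$ defined by (1) is monotone when men's functions are ordered upwards and women's downwards. It is also monotone in the weights, in the stated sense. Iterate it from the two extreme points. By dominated convergence, the limits are a least and a greatest solution, and both are monotone in the weights.

For any solution, $H_v$ has no atoms, so $\int F_v\,dH_v=\Psi_v(H_v(\infty))$. Hence both sides of (3) equal $\sum_{i,j}m_im_j\int F_i(x)F_j(y)\,\lambda_{ij}(dx,dy)$.

From the least solution to the greatest, the measures $H_i$ decrease and the measures $H_j$ increase. Each $\Psi_v$ is strictly increasing, so (3) forces all total masses to agree. Ordered measures of equal finite mass coincide. ∎

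We will use two elementary bounds, valid for $h,z\ge0$:
$$\psi_v(h+z)\ge e^{-z}\psi_v(h),\qquad\psi_v(h)\le e^{c_v-h/2}.\tag{4}$$
The first follows by splitting the Poisson variable, and the second by the exponential Markov inequality. In particular, $\psi_v(L_v/2)\le N^{-20}$.

**Lemma 10.** *Let $Q$ be a sum of independent Bernoulli variables, each of mean at most $\delta$, and let $h=\mathbb EQ$. Then $\mathbb P(Q<c_v)\le(1+3\delta)\psi_v(h)$.*

*Proof.* Hoeffding [11, Theorem 4] shows that, for $n$ summands and integers $0\le l\le h-1$, we have $\mathbb P(Q\le l)\le\mathbb P(\mathrm{Bin}(n,h/n)\le l)$. Adding zero summands and letting $n\to\infty$ settles the case $h\ge c_v$.

Barbour and Hall [7] show that $Q$ is within total variation distance $\delta$ of $\mathrm{Poisson}(h)$. If $h<c_v$, then $\psi_v(h)\ge\psi_v(c_v)\ge1/e$. Indeed, $\psi_v(c_v)$ is the probability that a $\mathrm{Gamma}(c_v)$ variable exceeds its mean, and this is at least $1/e$ for every log-concave law by Grünbaum's inequality. ∎

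## 4. Proof of Theorem 1

The tilted solution serves as a barrier for deferred acceptance. While no woman has received too much attention, no man is likely to have gone far down his list. That in turn keeps each woman's attention below the barrier, with slack supplied by the tilt. Errors therefore do not accumulate along rejection chains. To control all stable matchings, we make some women reject everyone, extending a device of [12, 14].

Part (a) is the case $|A|=1$ of (b) and its mirror image, so we begin with (b). Write $H,F$ for $H^\varepsilon,F^\varepsilon$, and "live" for $\varepsilon$-live. Put
$$\delta=\max\{\delta(\varepsilon),1/N\},\quad\eta=\frac{\varepsilon}{10},\quad r=\Bigl\lfloor\frac{\varepsilon}{200\delta}\Bigr\rfloor,\quad x_v^*=\sup\{x:H_v(x)\le L_v\}.$$
Admissibility gives $N\ge10^5$ and $\varepsilon r\ge250\log N$. An edge is live exactly when $x_{ij}\le x_i^*$ and $x_{ji}\le x_j^*$. If $x_v^*<\infty$, then $H_v(x_v^*)=L_v$.

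If a man in $A$ has $H_i(z_i)>L_i/2$, lower $z_i$ until equality holds. If a woman in $A$ has $z_j>x_j^*$, drop her condition and her factor, but keep her in $A$. These changes enlarge the event and, by (4), alter the product by at most $N^{-18}$.

### Step 1. A stopped run of deferred acceptance

Let $\pi_{ij}\le\delta$ be the probability that $ij$ is a live edge. The run ignores pairs with $\pi_{ij}=0$. For every other pair, draw *virtual costs* from the law conditional on being live, and an independent coin $\xi_{ij}\sim\mathrm{Bernoulli}(\pi_{ij})$. If $\xi_{ij}=1$, the pair is an edge with these costs. Otherwise, draw its state conditional on not being a live edge. Costs in the run always mean virtual costs. Put
$$\ell_{ij}=-\log(1-\pi_{ij})\le e^{2\delta}\pi_{ij}\le2\delta.$$

Let $D$ consist of the women in $A$, together with every woman $w$ for whom some man $i\in A$ has $\xi_{iw}=1$ and $x_{iw}<z_i$.

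The run repeats the following step for as long as possible. Take the first present man who is not full and has an untested present woman. He *tests* his cheapest such woman $j$, and proposes to her if $\xi_{ij}=1$. Women in $D$ reject every proposal. Every other woman keeps her best $c_j$ proposals.

For an interval $I$, let $Z_j(I)$ be the sum of $\ell_{ij}$ over men $i\notin A$ who have tested $j$ and have $x_{ji}\in I$. If the next test would violate
$$Z_j(I)\le H_j(I)+\eta\tag{5}$$
for some $j$ and $I$, stop before making it. Call this an *overflow*. The run *fails* if it overflows, or if it ends with a present man who has $x_i^*<\infty$ and is not full.

### Step 2. Poisson clocks

Fix a set $J$ of at most $2r$ men that contains $A\cap M$. We realize the run in a way adapted to $J$.

First sample all presence indicators, all virtual costs, and the coins of the men in $J$. This determines $D$. Call a woman $w\notin A$ *private* to $i\in J$ if she is present and $i$ is the only man in $J$ with $\xi_{iw}=1$. In that case put $I_w=(-\infty,x_{wi})$. For $w\in A$ put $I_w=(-\infty,z_w)$. For all other women put $I_w=\varnothing$.

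Give each woman an independent unit-rate Poisson process. When a man $i\notin J$ with $x_{wi}\in I_w$ tests $w$, inspect the next unused segment of length $\ell_{iw}$ of her process. Set $\xi_{iw}=1$ if and only if that segment contains a point. Sample all other coins independently. By independence of increments, the market has the correct law.

Let $Y_w$ count the points of her process in $[0,H_w(I_w)+\eta]$. By (5), she receives at most $Y_w$ proposals with cost in $I_w$ from men outside $J$.

Call $w$ *safe for $i$* if she is private to $i$ and $Y_w<c_w$. Such a woman receives fewer than $c_w$ proposals better than $i$. So she never rejects $i$ unless she is in $D$.

Safety depends only on $w$'s own data: her presence, her pairs with $J$, and her Poisson process. These data are independent across women.

Let $Q_i(I)$ count the women safe for $i$ with $x_{iw}\in I$. We allow one fixed woman to be omitted from all these counts. Then $Q_i(I)$ is a sum of independent Bernoulli variables of mean at most $\delta$. For $I\subseteq(-\infty,x_i^*]$, (4) gives
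$$\mathbb EQ_i(I)\ge(1-2r\delta)e^{-\eta}\sum_w q_w\int_{I\times(-\infty,x_w^*]}F_w(y)\,\lambda_{iw}(dx,dy)\ge H_i(I)-2r\delta .$$
Here the sum excludes $A$ and the omitted woman. The last inequality uses three facts:

- $(1-2r\delta)e^{-\eta}\ge e^{-\varepsilon}$;
- the live edges to excluded women contribute at most $(r+1)\delta$ to $H_i(I)$;
- the ranges $y>x_w^*$ contribute at most $N^{-19}$ in total.

Each woman is counted for at most one man, independently of the other women. So the counts of different men are negatively associated [8], and their lower-tail events satisfy the product upper bound. By Lemma 10 and (4), for $J'\subseteq J$ and fixed intervals $I_i\subseteq(-\infty,x_i^*]$,
$$\mathbb P\bigl(Q_i(I_i)<c_i\text{ for all }i\in J'\bigr)\le\prod_{i\in J'}e^{\varepsilon/4}\psi_i(H_i(I_i)).\tag{6}$$

### Step 3. The run rarely fails

Fix a woman $j$, an interval $I$, and a set $J'$ of at most $r$ men outside $A$. Use Step 2 with $J=J'\cup(A\cap M)$, omitting $j$ from the counts.

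When $i\in J'$ tests $j$, he has already proposed to every woman who is safe for him and cheaper than $j$. None of these women is in $D$, so all of them still hold him. As he is not full, $Q_i((-\infty,x_{ij}))<c_i$.

Condition on the presence of the men in $J'$ and on their virtual costs with $j$. Apply (6) and average. This gives
$$\mathbb E\prod_{i\in J'}\ell_{ij}\mathbf 1\{i\text{ tests }j,\ x_{ji}\in I\}\le\prod_{i\in J'}\beta_i,\qquad\beta_i=e^{2\delta+\varepsilon/4}q_i\int_{\mathbb R\times I}F_i(x)\,\lambda_{ij}(dx,dy).$$
Men have weights $e^\varepsilon q_i$ in (1), so $\sum_i\beta_i\le e^{-\varepsilon/2}H_j(I)$.

Expand the $r$-th power of the final value of $Z_j(I)$ as a sum over sequences of men. Bound each repeated occurrence of a man by $2\delta$, and use the last display for the first occurrences. At each position there are at most $r$ ways to repeat. Hence
$$\mathbb EZ_j(I)^r\le\Bigl(\sum_i\beta_i+2r\delta\Bigr)^r\le e^{-\varepsilon r/2}\bigl(H_j(I)+\eta/2\bigr)^r .$$
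By Markov's inequality,
$$\mathbb P\bigl(Z_j(I)\ge H_j(I)+\eta/2\bigr)\le N^{-20}.\tag{7}$$

Since $H_j(\mathbb R)\le eN$, we can cut $\mathbb R$ into at most $3N^2$ intervals, or cells, of $H_j$-mass at most $\delta$. Every interval $I$ lies in a union $I'$ of consecutive cells with $H_j(I')\le H_j(I)+2\delta$. An overflow at $(j,I)$ implies
$$Z_j(I')>H_j(I)+\eta-2\delta\ge H_j(I')+\eta/2.$$
By (7) and a union bound, overflow has probability at most $9N^{-15}$.

Now suppose there is no overflow and a present man $i$ with $x_i^*<\infty$ ends up not full. He has then tested every present woman. Use Step 2 with $J=(A\cap M)\cup\{i\}$. Put $I=(-\infty,x_i^*]$ if $i\notin A$, and $I=[z_i,x_i^*]$ if $i\in A$. The women counted by $Q_i(I)$ lie outside $D$, so $Q_i(I)<c_i$. Since $H_i(I)\ge L_i/2$, (6) bounds the probability of this by $2N^{-20}$.

In total, the run fails with probability at most $N^{-14}$.

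### Step 4. From the run to all stable matchings

Suppose the run does not fail, and let $\nu$ be its final matching. Put $t_i=T_i(\nu)$ for men, $t_j=-\infty$ for $j\in D$, and $t_j=\min\{T_j(\nu),x_j^*\}$ for the other women. Note that $t_i\le x_i^*$.

We claim that $G[t]=\nu$ in the true market. Clearly $\nu\subseteq G[t]$. Conversely, every edge of $G[t]$ is live. It was tested because $x_{ij}\le t_i$, and it was not rejected because $x_{ji}\le t_j$.

Lemma 8(b) now shows that every stable edge $ij$ with $j\in D$ has $x_{ij}\le t_i$. Therefore:

> (∗) Every stable edge $ij$ with $j\in D$ and $x_{ji}\le x_j^*$ was proposed during the run. In particular, if $y\le x_j^*$ and $j\in D$ received fewer than $c_j$ proposals of cost below $y$, then $\underline T_j\ge y$.

Use Step 2 with $J=A\cap M$. If $w$ is safe for $i\in A$ and $x_{iw}<z_i$, then $w\in D$, and (∗) gives $\underline T_w\ge x_{wi}$. If there are $c_i$ such women, the equation $T_i=\Phi_i(T)$ gives $\overline T_i<z_i$. So $\overline T_i\ge z_i$ forces $Q_i((-\infty,z_i))<c_i$.

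For a woman $j\in A$ with $z_j\le x_j^*$, let $\mathcal S_j$ be the event that $Y_j<c_j$ and $\xi_{ij}=0$ for all $i\in J$. By (∗), it forces $\underline T_j\ge z_j$. Moreover,
$$\mathbb P(\mathcal S_j)\ge(1-r\delta)e^{-\eta}F_j(z_j)\ge e^{-\varepsilon}F_j(z_j).$$
The events $\mathcal S_j$ are independent of each other and of the counts $Q_i$. Combining this with (6) and the failure bound proves (b).

### Step 5. Proof of (c)

By symmetry, take $v=j$ to be a woman. We may assume $\theta:=\theta_j\le1$. By the mirror image of (a), for every $y$,
$$\mathbb P(\underline T_j<y\le\overline T_j)=O(\theta),\qquad\mathbb P(\overline T_j\ge y)\le F_j(y)+O(\theta).\tag{8}$$

Put $h=2c_j+2\log(1/\theta)\le L_j$ and $y^*=\sup\{y:H_j(y)\le h\}$. By (4) and (8), $\mathbb P(y^*\le\overline T_j<\infty)=O(\theta)$. Cut $(-\infty,y^*)$ into at most $1+h/\sqrt\theta$ cells of $H_j$-mass at most $\sqrt\theta$, assigning each cut point to the cell on its right.

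If $j$ is ambiguous, then $\underline T_j<\overline T_j$ are the costs of two stable edges. By (8), a given cut point separates them with probability $O(\theta)$.

Suppose instead that both lie in one cell $I$. By (∗), the run with $A=\{j\}$ either fails or makes two proposals to $j$ with costs in $I$. The clock construction with $I_j=I$ bounds the probability of two such proposals by $(H_j(I)+\eta)^2=O(\theta)$.

Summing over cells and cut points, and adding the failure probability once, gives $O(h\sqrt\theta)=O(c_j\theta^{1/3})$. ∎

## 5. The square-root bound and its sharpness

*Proof of Theorem 3.* Generate each pair $ij$ from virtual costs, drawn conditional on being an edge, and an independent coin $\xi_{ij}\sim\mathrm{Bernoulli}(p_{ij})$. Write $y_i$ for the virtual cost $x_{ji}$. Let $S$ be the set of present men, and let $B(S)$ denote $\underline T_j$ as a function of $S$.

Let $E_i'$ be the event that, with $\xi_{ij}$ set to $1$, the edge $ij$ is stable but is not in the woman-optimal matching. This event is independent of $\xi_{ij}$. We claim that, whatever the actual value of $\xi_{ij}$, it implies
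$$E_i=\{i\in S,\ B(S)<y_i\le B(S\setminus i)\}.$$

First set $\xi_{ij}=1$. Since the edge is stable, $x_{ij}\le\overline T_i$. Since it is not in the woman-optimal matching, Lemma 8(a) gives $B(S)<y_i$. That matching stays stable when the edge is deleted, so $B(S)<y_i$ also holds when $\xi_{ij}=0$.

For the other inequality, let $t$ be the woman-optimal cutoffs of the market without $i$, so that $t_i=-\infty$. The mirror image of Lemma 8(b) gives $y_i\le t_j=B(S\setminus i)$. This quantity does not depend on $\xi_{ij}$. The claim follows, and so
$$\mathbb EX_j=\sum_ip_{ij}\mathbb P(E_i')\le\sum_ip_{ij}\mathbb P(E_i).$$

Now condition on everything except $S$. By Lemma 8(a), $f_i(S)=\mathbf 1\{B(S)<y_i\}$ is increasing in $S$. As in the Margulis–Russo formula,
$$\mathbb P(E_i)=q_i\,\mathbb E[f_i(S\cup i)-f_i(S\setminus i)]=\mathbb E\Bigl[f_i(S)\frac{\mathbf 1\{i\in S\}-q_i}{1-q_i}\Bigr].$$
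The variables $\zeta_i=p_{ij}(\mathbf 1\{i\in S\}-q_i)/(1-q_i)$ are independent and centred, with variances $p_{ij}^2q_i/(1-q_i)$. Therefore
$$\sum_ip_{ij}\mathbb P(E_i)=\mathbb E\sum_{i:\,y_i>B(S)}\zeta_i\le\mathbb E\max_y\Bigl|\sum_{i:\,y_i>y}\zeta_i\Bigr|\le2\Bigl(\sum_i\operatorname{Var}\zeta_i\Bigr)^{1/2},$$
by Doob's $L^2$ inequality. ∎

*Proof of Theorem 4.* We build a market that balances itself. It suffices to give a random profile, since averaging then yields a fixed one.

Let $R=\lceil\sqrt{n\log n}\rceil$. Take $n-R$ ordinary women and $2R$ special women $w_1,\dots,w_{2R}$. Give each pair of a man and an ordinary woman an independent uniform *level* in $\{1,\dots,4R\}$.

- Men rank ordinary women by increasing level, and place $w_a$ just before level $2a-1$.
- Ordinary women rank men by decreasing level.
- Each agent breaks ties within a level uniformly and independently.
- Special women rank men in any fixed order.

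Let $k$ be the number of present men minus the number of present ordinary women. Then $k=R/2+O_{\mathbb P}(\sqrt n)$. With high probability, $k\ge1$, at least $k$ special women are present, and each special woman has more than $2R$ present neighbours.

Let the first $k$ present special women choose, in order, their favourite remaining neighbours. Let $w_a$ be the last to choose. This leaves equally many men and ordinary women, $(1/2+o(1))n$ of each, selected independently of the pairs between them.

Among these agents, the edges of any one level form a balanced Erdős–Rényi market with uniform preferences. Its average degree is $(1+o(1))d/(8R)\gg\log^2n$. By [19, Theorem 1], such a market has a perfect stable matching with high probability. Take one at level $2a-1$ and one at level $2a$, and add the special women's edges to each.

Both resulting matchings are stable. An ordinary edge below the chosen level is refused by the woman. One above it is refused by the man. One at the chosen level cannot block, either by stability within the level or because the man prefers his special partner. Finally, if a man prefers a present special woman to his partner, he was still available when she chose, so she prefers her partner.

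The two matchings share no ordinary edge, so all but $O(R)$ present agents are ambiguous. ∎

## 6. Consequences of the mean-field law

*Proof of Proposition 6.* For unit capacities, (3) reads $\sum_im_i(1-u_i)=\sum_jm_j(1-u_j)$. Subtract this from the same identity for $m'$. Since $u_i'\ge u_i$ and $u_j'\le u_j$, we obtain the second equality in (2).

The measures $H_v$ and $H'_v$ are ordered, so $\Delta_v=|H_v'(\infty)-H_v(\infty)|=|\log(u_v'/u_v)|$. This gives the first equality. ∎

*Proof of Corollary 2.* In market $t$, the solution with tilt $s$ is $F^{t+s}$. By Theorem 1(a), the integrand is at most $|F_v^{t+\varepsilon}(x)-F_v^{t-\varepsilon}(x)|+O(\varepsilon)$. The function $t\mapsto F_v^t(x)$ is monotone with values in $[0,1]$, so the first term integrates to at most $2\varepsilon$. This proves (a).

For (b), equation (2) and its mirror image give $\sum_vq_v|F_v^{\pm\varepsilon}(\infty)-F_v^0(\infty)|\le2\varepsilon N$. Apply Theorem 1(a) with $x=\infty$. ∎

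*Proof of Corollary 5.* Constants may depend on $K$. Put $d=pn$, and for $|s|\le1$ put
$$a_s=p\sum_j\int_0^1F_j^s,\qquad b_s=p\sum_i\int_0^1F_i^s.$$
Each $F_v^s$ is decreasing. Regularity therefore gives $H_i^s(x)\asymp a_s\min(x,1)$ and $H_j^s(x)\asymp b_s\min(x,1)$ for $x\ge0$. Hence $b_s\gtrsim d/(1+a_s)$, and
$$\delta(s)\lesssim\frac{p\log^2n}{(1+a_s)(1+b_s)}\lesssim\frac{\log^2n}n .$$
So some $\varepsilon=O(\sqrt{\log^3n/n})$ is admissible.

Let $s\in\{0,\pm\varepsilon\}$ and $u_v^s=F_v^s(\infty)$. By (3), $\sum_iu_i^0=U-k$; in particular $U\ge k$. By (2),
$$\sum_v|u_v^s-u_v^0|=O(\varepsilon n)=o(U).\tag{9}$$
Thus $\sum_iu_i^s\le2\sum_ju_j^s$, which implies $b_s\lesssim1+a_s$. It follows that $a_s\gtrsim\sqrt d$, and so $d\max_iF_i^s(1)=o(1)$.

Now compare tilt $s$ with tilt $0$. By Lemma 9,
$$\Delta_j=\sum_i\int|e^sF_i^s(x)-F_i^0(x)|\,\lambda_{ij}(dx\times\mathbb R).$$
The range $x>1$ contributes $o(1)$. The contribution of $[0,1]$ is the same for all $j$, up to a constant factor. By (9), $\sum_ju_j^0(1-e^{-\Delta_j})=o(U)$, so $\min_j\Delta_j=o(1)$. Hence $\max_j\Delta_j=o(1)$.

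Thus $F_j^s=(1+o(1))F_j^0$ uniformly. By (1), $H_i^s=(1+o(1))H_i^0$ uniformly as well. So $\max_v\theta_v=o(1)$, and Theorem 1(a) and (c) finish the proof. ∎

## 7. Proof of Theorem 7

Take costs uniform on $[0,1]$. Put $p=d/n$, $\rho=1/(1-p)$ and $g(z)=(1-e^{-z})/z$. On $[0,1]$ the solution of (1) is $F_i(x)=e^{-ax}$ and $F_j(x)=e^{-bx}$, where
$$a=pn\,g(b),\qquad b=p(n-k)\,g(a),\qquad ne^{-b}=k+(n-k)e^{-a}.\tag{10}$$
These equations give $b\le a$ and $ab\le d$, so $b\le\sqrt d$. Also $a\ge d/(1+b)\ge\sqrt d-1$. Hence $b=b_*+O(1)\to\infty$ and $a\sim d/b_*$.

For small $k$ the tilt in Theorem 1 is too coarse. We use clocks again, together with the exact identity $U_W=U_M+k$ for the numbers of unmatched women and men. Put
$$\tau=p\sum_i\min(\underline T_i,1),\qquad\tau'=p\sum_j\min(\underline T_j,1).$$

Run men-proposing deferred acceptance in continuous time. One free man at a time raises his cost level at speed $1/p$, proposes whenever he meets an edge, and gives up at level $1$. The run ends at time $\tau$. At level $x$, he proposes to each woman he has not yet met at rate $1/(1-px)\in[1,\rho]$, and her cost is a fresh uniform variable. So the proposals can be generated by thinning independent rate-$\rho$ Poisson processes with uniform marks, one for each woman.

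**Lower bounds on $\tau$ and $\tau'$.** Fix $\gamma\in(0,1)$ and let $t=(1-\gamma)b/\rho$. On $\{\tau\le t\}$, every woman with no point by time $t$ is unmatched. The number of such women is binomial with mean $ne^{-(1-\gamma)b}\gg ne^{-b}\ge1$.

Next, expose the edges of one man $i$, and use the Poisson processes only for the other men. On $\{\tau\le t\}$, he is matched if some neighbour has no point better than him by time $t$. Hence
$$\mathbb P(i\text{ is unmatched},\ \tau\le t)\le\exp\{-pn\,g((1-\gamma)b)\}=o(e^{-a}).$$
By (10) and Markov's inequality, these two estimates are compatible with $U_W=U_M+k$ only if $\mathbb P(\tau\le t)\to0$.

Now let women propose. On $\{\tau'\le(1-\gamma)a/\rho\}$, the same estimates give $U_W=o_{\mathbb P}(ne^{-b})$ and $U_M\ge X$, where $X\sim\mathrm{Bin}(n-k,e^{-a})$. Since $k\ge1$, Chebyshev's inequality and (10) give $k+X\ge ne^{-b}/C$ with probability $1-O(1/C)$, for every $C\ge2$. So this event also has probability $o(1)$.

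Consequently there is an event $\mathcal E$ of probability $1-o(1)$, symmetric in the agents of each side, on which $\tau\ge(1-o(1))b$ and $\tau'\ge(1-o(1))a$.

**Best partners.** Let $\underline T_j^{-i}\ge\underline T_j$ be $j$'s least cutoff in the market without $i$. We claim that an edge $ij$ with $x_{ji}<\underline T_j^{-i}$ forces $\underline T_i\le x_{ij}$.

To see this, delete $i$'s more costly edges and take a stable matching. If $i$ were unmatched, the matching would be stable without him, and $ij$ would block it. So he is matched, and the matching is stable in the original market.

The edges of $i$ are independent of the market without him. Thus, for $x\le1$,
$$\mathbb P(\underline T_i>x,\ \mathcal E)\le e^{-(1-o(1))ax}.$$
Integrating and summing gives $\mathbb E[\tau\mathbf 1_{\mathcal E}]\le(1+o(1))b$. Together with the lower bound, this shows $\tau/b\to1$ in probability.

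The variable $a\min(\underline T_i,1)\mathbf 1_{\mathcal E}$ has tail at most $e^{-(1-o(1))z}$. By symmetry among the men, its mean is at least $1-o(1)$. So $a\underline T_i\Rightarrow\mathrm{Exp}(1)$. In the same way, $\tau'/a\to1$ in probability and $b\underline T_j\Rightarrow\mathrm{Exp}(1)$.

**Worst partners.** The cutoff $\overline T_j$ is the cost of the best proposal that $j$ receives by time $\tau$. Each man is active for a total time of at most $p$. So before time $2b$, the active man has already proposed to $j$ for an expected time $O(pb)$. At all other times, a point of her process is discarded with probability at most $p$.

The expected number of discarded points with mark below $z/b$ before time $2b$ is therefore $O(pz)=o(1)$. Since $\tau/b\to1$, we get $\mathbb P(b\overline T_j>z)\to e^{-z}$. Likewise $a\overline T_i\Rightarrow\mathrm{Exp}(1)$.

**Ranks.** For fixed $z>0$, a man has $(1+o_{\mathbb P}(1))bz$ edges of cost below $z/a$, and a woman has $(1+o_{\mathbb P}(1))az$ edges of cost below $z/b$. This converts the limits for cutoffs into the stated limits for ranks in both extreme stable matchings. Every other stable matching lies between them. ∎

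## References

1. H. Adachi, On a characterization of stable matchings, *Economics Letters* 68 (2000).
2. N. Arnosti, A continuum model of stable matching with finite capacities, arXiv:2205.12881.
3. N. Arnosti, Lottery design for school choice, *Management Science* 69 (2023).
4. I. Ashlagi, M. Braverman and G. Zhao, Welfare distribution in two-sided random matching markets, arXiv:2302.08599.
5. I. Ashlagi, Y. Kanoria and J. Leshno, Unbalanced random matching markets: the stark effect of competition, *J. Political Economy* 125 (2017).
6. E. Azevedo and J. Leshno, A supply and demand framework for two-sided matching markets, *J. Political Economy* 124 (2016).
7. A. Barbour and P. Hall, On the rate of Poisson convergence, *Math. Proc. Cambridge Philos. Soc.* 95 (1984).
8. D. Dubhashi and D. Ranjan, Balls and bins: a study in negative dependence, *Random Structures & Algorithms* 13 (1998).
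9. T. Fleiner, A fixed-point approach to stable matchings and some applications, *Math. Oper. Res.* 28 (2003).
10. H. Gimbert, C. Mathieu and S. Mauras, Two-sided matching markets with correlated random preferences, arXiv:1904.03890.
11. W. Hoeffding, On the distribution of the number of successes in independent trials, *Ann. Math. Statist.* 27 (1956).
12. N. Immorlica and M. Mahdian, Marriage, honesty, and stability, *SODA* (2005).
13. Y. Kanoria, S. Min and P. Qian, The competition for partners in matching markets, arXiv:2006.14653.
14. D. Knuth, R. Motwani and B. Pittel, Stable husbands, *Random Structures & Algorithms* 1 (1990).
15. F. Kojima and P. Pathak, Incentives and stability in large two-sided matching markets, *American Economic Review* 99 (2009).
16. S. Lee, Incentive compatibility of large centralized matching markets, *Review of Economic Studies* 84 (2017).
17. K. Menzel, Large matching markets as two-sided demand systems, *Econometrica* 83 (2015).
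18. B. Pittel, The average number of stable matchings, *SIAM J. Discrete Math.* 2 (1989).
19. A. Potukuchi and S. Singh, Unbalanced random matching markets with partial preferences, arXiv:2402.09667.
20. R. Rheingans-Yoo, Large random matching markets with localized preference structures can exhibit large cores, *Games and Economic Behavior* (2024).
21. A. Roth and E. Peranson, The redesign of the matching market for American physicians, *American Economic Review* 89 (1999).
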